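\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sums of three squares and periods of Fermat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Benoist's theorem that sums of three squares of
rational functions are dense among the nonnegative real polynomials of degree
at most $d$ in two variables. It rests on integrating monomials over one
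explicit cycle of the Fermat double plane. The same period formula shows that
these sums of squares have empty interior if $d\geq 6$. The method also gives
Benoist's density theorem for real surfaces in $\bP^3$ of level $2$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Three squares or four}
Fix an even integer $d$. Write $P_d$ for the cone of polynomials in
$\R[x_1,x_2]$ of degree $\leq d$ that are nonnegative on $\R^2$, and
$Q_d\subset P_d$ for the set of those that are sums of three squares in
$\R(x_1,x_2)$. Hilbert proved that $Q_d=P_d$ for $d\leq 4$ \cite{Hil88}, and that
four squares suffice in every degree \cite{Hil93}. Cassels, Ellison and Pfister
\cite{CEP} found a sextic that needs four, and Colliot-Th\'el\`ene \cite{CT}
showed that a very general element of $P_d$ needs four when $d\geq 6$. Benoist
discovered that $Q_d$ is nevertheless dense. Our purpose is to give a simpler
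proof of his theorem \cite[Theorem 0.1]{Ben}.

\begin{thm}[Benoist]\label{main}
For every even $d$, the set $Q_d$ is dense in $P_d$, and is the union of
countably many closed semialgebraic subsets. For $d\geq 6$, its interior is
empty.
\end{thm}

\subsection{Outline of the argument}
We keep the general plan of \cite{CT} and \cite{Ben}. A ternary form $F$ defines
a double plane $S_F=\{z^2+F=0\}$, and one looks for a suitable line bundle on
it. Such bundles are produced by Green's use of the implicit function theorem
\cite[\S 5]{CHM}, which was carried over to $\R$ in \cite[\S 7.2]{BW} and
\cite[\S 1]{Ben}. Two difficulties remain, and we treat both differently.

The main one is to find a class satisfying Green's surjectivity condition. In
\cite{Ben}, following Ciliberto and Lopez \cite{CL}, it is the class of a
determinantal curve. The verification uses Atiyah classes, Eagon--Northcott
resolutions, the construction of a real structure on the curve, and the
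deformation theory of double covers. (Another construction with curves, for
other double covers, is in \cite[\S 5]{Ben2}.) We take instead a signed sum of
triangles on the Fermat double plane. The derivative of its periods is the
pairing
$$(g,G)\longmapsto\text{coefficient of }(x_0x_1x_2)^{d/2-1}\text{ in }gG$$
between forms of degrees $d/2-3$ and $d$, up to a nonzero constant. Green's
condition then says that every monomial of degree $d/2-3$ divides
$(x_0x_1x_2)^{d/2-1}$, which is obvious.

The other difficulty is to make sure that the line bundle obtained is Galois
invariant without being defined over $\R$. In \cite{Ben}, this is done with
spectral sequences and cycle classes in equivariant cohomology. We write down one
quaternionic line bundle on the Fermat double plane, and carry it along the
family as a topological bundle.

We also prove that $Q_d$ has empty interior without quoting \cite{CT} or the
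Noether--Lefschetz theorem: it suffices to differentiate our period formula
repeatedly. This is a variant of the infinitesimal proof of that theorem in
\cite{CGGH}.

The cycles we use are Pham's \cite{Pham}, and the computation of their periods by
characters is classical (see \cite[\S 7]{Del}). Over $\C$, Green's condition was
checked with Jacobian rings by Kim \cite{Kim}, and Taylor expansions of periods
at the Fermat point were applied to Hodge loci by Movasati \cite{Mov}.

Section \ref{sec1} contains the density criterion, Section \ref{sec2} the cycles,
and Section \ref{sec3} the proof of Theorem \ref{main}. No result of \cite{Ben}
is assumed.

\subsection{Surfaces in $\bP^3$}
The level of a field is the least number of squares with sum $-1$. In Section
\ref{sec4}, which is not needed for Theorem \ref{main}, another choice of cycle
gives \cite[Theorem 0.2]{Ben}.

\begin{thm}[Benoist]\label{main2}
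Every smooth surface of degree $d$ in $\bP^3_{\R}$ without real points is a limit
of such surfaces whose function fields have level $2$.
\end{thm}

\subsection{Notation and standard facts}\label{conv}
A \emph{real surface} $S$ is a smooth projective geometrically connected surface
over $\R$. We identify it with its complex points, on which complex conjugation
$\sigma$ acts. For a function $u$ on $S$, set
$u^\sigma:=\overline{u\circ\sigma}$. Thus $-1$ is a sum of two squares in $\R(S)$
if and only if there is a solution $u\in\C(S)$ to
\begin{equation}\label{norm}
uu^\sigma=-1.
\end{equation}

We identify $H^2(S,\Z)$ with $H_2(S,\Z)$ by Poincar\'e duality. This commutes
with $\sigma$, which preserves the orientation. Topological complex line bundles
are classified by $c_1\in H_2(S,\Z)$. By the Lefschetz $(1,1)$ theorem, such a
bundle $L$ has a holomorphic structure if $\int_{c_1(L)}\omega=0$ for all
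holomorphic $2$-forms $\omega$. If $S$ is simply connected, $H_2(S,\Z)$ is
torsion-free and $c_1$ is injective on the group $\Pic(S_{\C})$ of holomorphic
line bundles.

Let $R_k$ be the space of real forms of degree $k$ in $x_0,\dots,x_n$. We will
take $n=2$ in Section \ref{sec3} and $n=3$ in Section \ref{sec4}. Set $d=2\delta$
and
$$F_0:=\sum_k x_k^d,\qquad
\Omega:=\sum_k(-1)^kx_k\,dx_0\wedge\dots\wedge\widehat{dx_k}\wedge\dots\wedge dx_n.$$
Let $U\subset R_d$ be the open set of positive definite forms that define a
smooth hypersurface of $\bP^n(\C)$. It contains $F_0$.

\section{A density criterion}\label{sec1}

In this section, $d\geq 4$. We explain how to solve (\ref{norm}) on a dense set
of members of a family of real surfaces parametrized by $U$.

\subsection{Quaternionic line bundles}
A topological complex line bundle $L$ on a real surface is \emph{quaternionic} if
there is a continuous map $j:L\to L$ that covers $\sigma$, is antilinear on the
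fibers, and satisfies $j^2=-1$. Then $L\simeq\sigma^*\overline{L}$, so that
$\sigma_*c_1(L)=-c_1(L)$. For any topological line bundle $M$, the bundle
$L\otimes M\otimes\sigma^*\overline{M}$ is again quaternionic, by means of
$l\otimes a\otimes\bar b\mapsto j(l)\otimes b\otimes\bar a$.

\begin{ex}\label{quadric}
On the quadric $\{y_0^2+y_1^2+y_2^2+y_3^2=0\}\subset\bP^3$, the matrix
$$A(y):=\begin{pmatrix}y_0+iy_1&-y_2+iy_3\\ y_2+iy_3&y_0-iy_1\end{pmatrix}$$
has rank $1$. The map $j(a,b):=(-\bar b,\bar a)$ satisfies $j^2=-1$ and
$jA(y)=A(\bar y)j$. Hence the kernels of the $A(y)$ form a quaternionic line
bundle. It can be pulled back to any real surface with a real morphism to the
quadric.
\end{ex}

\begin{lem}\label{quat}
Let $L$ be a quaternionic line bundle on a simply connected real surface $S$. If
$\int_{c_1(L)}\omega=0$ for all holomorphic $2$-forms $\omega$, then (\ref{norm})
has a solution.
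\end{lem}

\begin{proof}
Give $L$ a holomorphic structure. The holomorphic bundles $L$ and
$\sigma^*\overline{L}$ have the same Chern class, so they are isomorphic. This
gives an antiholomorphic bijection $j':L\to L$ that covers $\sigma$ and is
antilinear on the fibers. As $S$ is simply connected, $j'=e^hj$ for a continuous
function $h$, and $j'^2=-e^{h+h^\sigma}$. This function is holomorphic, so
$h+h^\sigma$ is constant. The constant is real because
$(h+h^\sigma)^\sigma=h+h^\sigma$. After rescaling $j'$, we thus have $j'^2=-1$.

Now $J(s):=j'\circ s\circ\sigma$ acts on the rational sections of $L$. Choose such
a section $s\neq 0$ and write $J(s)=us$ with $u\in\C(S)$. Then
$-s=J(us)=u^\sigma us$.
\end{proof}

\subsection{The parameter space}
The next lemma goes back to Hilbert \cite{Hil88}, and plays the same role in
\cite[\S 3.3]{Ben}.

\begin{lem}\label{connected}
The set $U$ is connected, and dense in the cone of nonnegative forms.
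\end{lem}

\begin{proof}
The set $P^+$ of positive definite forms is open, convex, and dense in that cone.
A form in $P^+\setminus U$ is singular at two distinct conjugate points
$x,\bar x\in\bP^n(\C)$. Being singular at two given points imposes $2n+2$
independent linear conditions, as one sees by taking coordinate points. So the
real forms singular at $x$ and $\bar x$ have codimension $2n+2$ in $R_d$. Since
$x$ depends on $2n$ real parameters, the semialgebraic set $P^+\setminus U$ has
codimension $\geq 2$. Its complement in $P^+$ is therefore dense and connected.
\end{proof}

\subsection{The criterion}
Let $(S_F)_{F\in U}$ be real surfaces that are the fibers of a proper $C^\infty$
submersion over $U$, on whose total space $\sigma$ is $C^\infty$. Ehresmann's
argument, applied to a connection averaged over $\sigma$, trivializes the family
$\sigma$-equivariantly over any open ball $\Delta\subset U$. We use this to
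identify the homology groups of the $S_F$ for $F\in\Delta$. We assume the
following.

\begin{hyp}\label{hypo}\leavevmode
\begin{enumerate}[(i)]
\item The $S_F$ are simply connected, and $S_{F_0}$ has a quaternionic line
bundle.
\item There are a real vector space $W$ and isomorphisms $g\mapsto\omega_{F,g}$
from $W\otimes\C$ to the space of holomorphic $2$-forms on $S_F$, such that
$\sigma^*\omega_{F,g}=-\overline{\omega_{F,g}}$ for $g\in W$.
\item On every ball in $U$, the periods $\int_\gamma\omega_{F,g}$ are
real-analytic functions of $F$.
\end{enumerate}
\end{hyp}

The spaces $H_F:=\{\gamma\in H_2(S_F,\R)\mid\sigma_*\gamma=-\gamma\}$ form a flat
vector bundle on $U$. By (ii), for $\gamma\in H_2(S_F,\R)$ and $g\in W$,
\begin{equation}\label{real}
\int_{\gamma-\sigma_*\gamma}\omega_{F,g}
=\int_\gamma(\omega_{F,g}+\overline{\omega_{F,g}}).
\end{equation}
In particular, a class $\gamma\in H_F$ has real periods, and we define
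$p(F,\gamma)\in W^\vee$ by
$$p(F,\gamma)(g):=\int_\gamma\omega_{F,g}.$$
Let $\partial p(F,\gamma):R_d\to W^\vee$ be its derivative with respect to $F$.
Here is the version of Green's criterion that we need (compare
\cite[\S 5]{CHM} and \cite[\S 1, \S 3.4]{Ben}).

\begin{prop}\label{criterion}
Suppose that $p(F_0,\gamma_0)=0$ and $\partial p(F_0,\gamma_0)$ is surjective for
some $\gamma_0\in H_{F_0}$. Then (\ref{norm}) has a solution on $S_F$ for a dense
set of $F\in U$.
\end{prop}

\begin{proof}
The linear maps $p(F,\cdot):H_F\to W^\vee$ are onto. Indeed, if $g\in W$ is
orthogonal to the image, then $\omega:=\omega_{F,g}$ has exact real part by
(\ref{real}). Hence
$2\int_{S_F}\omega\wedge\bar\omega=\int_{S_F}(\omega+\bar\omega)^2=0$, and $g=0$.
It follows that $\mathcal{N}:=\{(F,\gamma)\mid p(F,\gamma)=0\}$ is a
real-analytic vector bundle on $U$. It is connected by Lemma \ref{connected}. Some
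maximal minor of $\partial p$ is nonzero at $(F_0,\gamma_0)$. Being analytic, it
is nonzero on a dense subset of $\mathcal{N}$.

Given a ball $\Delta\subset U$, we can therefore find
$(F_1,\gamma_1)\in\mathcal{N}$ with $F_1\in\Delta$ and $\partial p(F_1,\gamma_1)$
surjective. By the implicit function theorem, for every $\gamma\in H_{F_1}$ close
to $\gamma_1$, there exists $F\in\Delta$ with $p(F,\gamma)=0$.

As $U$ is connected, $S_{F_1}$ is equivariantly diffeomorphic to $S_{F_0}$, so it
has a quaternionic line bundle $L$. For $k\geq 1$, choose topological line
bundles $M_k$ on $S_{F_1}$ with $c_1(M_k)$ at bounded distance from
$k\gamma_1/2$. The bundles $L_k:=L\otimes M_k\otimes\sigma^*\overline{M_k}$ are
quaternionic, and
$$c_1(L_k)=c_1(L)+(1-\sigma_*)c_1(M_k)=k\gamma_1+O(1).$$
Thus $c_1(L_k)/k$ tends to $\gamma_1$ in $H_{F_1}$. For large $k$, we get
$F\in\Delta$ with $p(F,c_1(L_k))=0$. Transport $L_k$ to $S_F$ by the
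trivialization, and apply Lemma \ref{quat}.
\end{proof}

\section{Explicit cycles on the Fermat hypersurface}\label{sec2}

The class $\gamma_0$ will come from the affine hypersurface
$X:=\{F_0=1\}\subset\C^{n+1}$. Let $T:=X\cap\R_{\geq 0}^{n+1}$, viewed as a smooth
singular $n$-simplex by radial projection from the standard simplex. The radial
vector field is transverse to $T$, so $\Omega$ is a volume form on $T$. We order
the vertices so that it is positive.

The group $\mu_d^{n+1}$ of tuples of $d$-th roots of unity acts on $X$
coordinatewise. To a monomial $m=\prod_k x_k^{b_k}$ with $0\leq b_k\leq d-2$,
attach the chain
$$c_m:=\frac{1}{d^{n+1}}\sum_{\zeta\in\mu_d^{n+1}}
\Big(\prod_k\zeta_k^{-b_k-1}\Big)\cdot\zeta T,$$
with complex coefficients. Write $\coef_m(h)$ for the coefficient of $m$ in a
form $h$.

\begin{lem}\label{pham}
The chain $c_m$ is a cycle. For every form $h$ of degree $\leq\deg m$,
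$$\int_{c_m}h\,\Omega=\coef_m(h)\int_Tm\,\Omega.$$
\end{lem}

\begin{proof}
The face $\{x_k=0\}$ of $\zeta T$ does not depend on $\zeta_k$, and
$\sum_{\zeta_k\in\mu_d}\zeta_k^{-b_k-1}=0$. So $c_m$ has no boundary. If
$h=\prod_kx_k^{a_k}$, then $\zeta^*(h\Omega)=\prod_k\zeta_k^{a_k+1}\cdot h\Omega$.
Summing over $\zeta$, we see that $\int_{c_m}h\Omega$ equals $\int_Th\Omega$ if
$a_k\equiv b_k\pmod d$ for all $k$, and vanishes otherwise. These congruences
force $a_k\geq b_k$, hence $h=m$ when $\deg h\leq\deg m$.
\end{proof}

\section{Nonnegative ternary forms}\label{sec3}

We now prove Theorem \ref{main}. Take $n=2$, and identify $F\in R_d$ with the
polynomial $f=F(1,x_1,x_2)$. In \S\S\ref{planes}--\ref{parempty}, we assume that
$d\geq 6$.

\subsection{Double planes and their periods}\label{planes}
For $F\in U$, consider the real surface
$$S_F:=\{z^2+F(x)=0\}\subset\bP(1,1,1,\delta),\qquad [x:z]=[tx:t^\delta z].$$
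It is a double cover of $\bP^2$, with involution $\iota[x:z]=[x:-z]$ and smooth
connected ramification curve $C_F=\{z=0\}$. The complement
$Y_F:=S_F\setminus C_F$ is affine. The link with sums of squares is classical
(see \cite[Lemma 1.2]{CT}).

\begin{lem}\label{squares}
A form $F\in U$ lies in $Q_d$ if and only if (\ref{norm}) has a solution on
$S_F$.
\end{lem}

\begin{proof}
We have $\C(S_F)=\C(x_1,x_2)(z)$ with $z^2=-f$ and $z^\sigma=z$. If
$f=a^2+b^2+c^2$ with $b\neq 0$, then $u=(a+iz)/(b+ic)$ is a solution. Conversely,
for $u=\alpha+i\beta z$ with $\alpha,\beta\in\C(x_1,x_2)$, equation (\ref{norm})
reads
$$f\beta\beta^\sigma=1+\alpha\alpha^\sigma,\qquad
\alpha\beta^\sigma=\alpha^\sigma\beta.$$
The first equality shows that $\beta\neq 0$, and the second that
$a:=\alpha/\beta$ lies in $\R(x_1,x_2)$. Writing $1/\beta=b+ic$ with
$b,c\in\R(x_1,x_2)$, we get $f=a^2+b^2+c^2$.
\end{proof}

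Let us check Hypotheses \ref{hypo}.

(i) It is standard that $S_F$ is simply connected. (The complement of a smooth
plane curve has cyclic fundamental group, generated by a meridian \cite{Zar}. So
$\pi_1(Y_F)$ is generated by a meridian of $C_F$, which dies in its quotient
$\pi_1(S_F)$.) Example \ref{quadric} applies to $S_{F_0}$ through the morphism
$[x:z]\mapsto[z:x_0^\delta:x_1^\delta:x_2^\delta]$.

(ii) Take $W:=R_{\delta-3}$. By the ramification formula, the holomorphic
$2$-forms on $S_F$ are the
$$\omega_{F,g}:=ig\,\Omega/z,\qquad g\in W\otimes\C.$$
They satisfy $\sigma^*\omega_{F,g}=-\overline{\omega_{F,g}}$ when $g$ is real.

(iii) Suppose that $\gamma\in H_2(S_F,\R)$ is represented by a cycle $c$ in $Y_F$.
For small $G\in R_d$, one has $|G/F|<1$ on the support of $c$, and the map
$[x:z]\mapsto[x:z(1+G/F)^{1/2}]$ moves $c$ to a cycle in $S_{F+G}$ that depends
continuously on $G$. Hence
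\begin{equation}\label{period}
\int_\gamma\omega_{F+G,g}=\int_c(1+G/F)^{-1/2}\,\omega_{F,g},
\end{equation}
which is analytic in $G$. By the Gysin sequence, such a cycle $c$ exists as soon
as $\gamma\cdot C_F=0$. As $\iota$ fixes $C_F$, \emph{it exists whenever
$\iota_*\gamma=-\gamma$}. Finally, $\iota^*\omega_{F,g}=-\omega_{F,g}$, so that any
class $\gamma$ has the same periods as $(\gamma-\iota_*\gamma)/2$. This proves
(iii).

\subsection{The Fermat cycle}

\begin{prop}\label{density}
Every element of $P_d$ is a limit of elements of $Q_d$.
\end{prop}

\begin{proof}
Take $m:=(x_0x_1x_2)^{\delta-1}$. The coefficient of $\zeta T$ in $c_m$ is
$d^{-3}(\zeta_0\zeta_1\zeta_2)^{\delta}=\pm d^{-3}$. Let
$\gamma_0\in H_2(S_{F_0},\R)$ be the image of $c_m$ under
$$\phi:X\to Y_{F_0},\qquad x\mapsto[x:i].$$
With $\eta:=e^{2\pi i/d}$, we have
$\sigma\phi(x)=[\bar x:-i]=\phi(\eta\bar x)$. So $\sigma$ sends the simplex
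$\phi(\zeta T)$ to $\phi(\eta\bar\zeta T)$, which has the opposite coefficient
since $\eta^{3\delta}=-1$. Thus $\gamma_0\in H_{F_0}$.

For $g\in R_{\delta-3}$ and $G\in R_d$, we have $\phi^*\omega_{F_0,g}=g\Omega$ and
$\deg g<\deg(gG)=\deg m$. By (\ref{period}) and Lemma \ref{pham},
$$p(F_0+G,\gamma_0)(g)=\int_{c_m}(1+G)^{-1/2}g\,\Omega
=-\frac{\kappa}{2}\coef_m(gG)+O(\|G\|^2),$$
where $\kappa:=\int_Tm\Omega>0$. In particular $p(F_0,\gamma_0)=0$. Every monomial
$g$ of degree $\delta-3$ divides $m$, and $\partial p(F_0,\gamma_0)$ sends $m/g$
to $-\frac{\kappa}{2}\coef_g$. These linear forms span $W^\vee$, so Proposition
\ref{criterion} applies. We conclude by Lemmas \ref{squares} and \ref{connected}.
\end{proof}

\subsection{Empty interior}\label{parempty}
Call a class $\gamma\in H_2(S_F,\Z)$ \emph{odd} if $\iota_*\gamma=-\gamma$. As in
\cite{CT}, a sum of three squares gives an extra algebraic class.

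\begin{lem}\label{extra}
If $F\in U\cap Q_d$, there is a nonzero odd class $\gamma$ such that
$\int_\gamma\omega_{F,g}=0$ for all $g\in W$.
\end{lem}

\begin{proof}
Let $u$ solve (\ref{norm}) and let $D$ be its divisor of zeros, so that
$\dv(u)=D-\sigma(D)$. The class $\gamma:=[D]-[\iota(D)]$ is odd, and holomorphic
$2$-forms vanish on curves. It remains to see that $\gamma\neq 0$.

Let $E\subset S_F$ be the pull-back of a real line, so that $E^2=2$. The divisor
$D+\iota(D)$ is a pull-back from $\bP^2$. If $\gamma=0$, we thus have $2[D]=k[E]$
for an integer $k$, which is even because $k^2=2D^2$. As $S_F$ is simply
connected, \S\ref{conv} gives $D=\frac{k}{2}E+\dv(v)$ for some $v\in\C(S_F)^*$.
Then $u=\lambda v/v^\sigma$ with $\lambda\in\C^*$, and $uu^\sigma=|\lambda|^2$
contradicts (\ref{norm}).
\end{proof}

\begin{lem}\label{moves}
Let $\gamma\in H_2(S_F,\Z)$ be odd. If $\int_\gamma\omega_{F+G,g}=0$ for all
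$g\in W$ and all small $G\in R_d$, then $\gamma=0$.
\end{lem}

\begin{proof}
Represent $\gamma$ by a cycle $c$ in $Y_F$. Differentiating (\ref{period}) at
$G=0$ in directions $G_1,\dots,G_k\in R_d$, and using $F=-z^2$, we get
$$\int_cgG_1\cdots G_k\,\Omega/z^{2k+1}=0\qquad(k\geq 0).$$
The algebraic $2$-forms $\beta$ on $Y_F$ with $\iota^*\beta=-\beta$ are the
$h\Omega/z^{2k+1}$, where $k\geq 0$ and $h$ is a complex form of degree
$\delta-3+kd$. Since $\delta\geq 3$, such an $h$ is a linear combination of
products $gG_1\cdots G_k$. So all these $2$-forms have integral zero on $c$.

By Grothendieck's theorem \cite[Theorem 1]{Gro}, every complex cohomology class
of a smooth affine complex variety is represented by a closed algebraic form. Let
$\alpha\in H^2(S_F,\C)$, and let $\beta$ be such a representative of
$\alpha|_{Y_F}$. Then
$$2\langle\alpha,\gamma\rangle=\langle\alpha-\iota^*\alpha,\gamma\rangle
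=\int_c(\beta-\iota^*\beta)=0.$$
As $\alpha$ is arbitrary and $H_2(S_F,\Z)$ is torsion-free, $\gamma=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Density is Proposition \ref{density} if $d\geq 6$, and follows from Hilbert's
equality $Q_d=P_d$ \cite{Hil88} if $d\leq 4$.

Let $d\geq 6$. By Lemma \ref{connected}, a nonempty open subset of $P_d$ contains
a ball $\Delta\subset U$. For each nonzero odd class $\gamma$, the $F\in\Delta$ at
which all the periods of $\gamma$ vanish form a closed subset of $\Delta$, with
empty interior by Lemma \ref{moves}. These countably many subsets cover
$Q_d\cap\Delta$ by Lemma \ref{extra}. By Baire's theorem, $\Delta\not\subset Q_d$.

For the remaining assertion, we use compactness as in \cite[\S 3.5]{Ben}. Let $d$
be any even integer, and set $\|q\|^2:=\int_{[0,1]^2}q^2$. Let $Q_{d,N}$ be the
set of $f\in P_d$ for which there exist $q,h_1,h_2,h_3\in\R[x_1,x_2]$ of degree
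$\leq N$ with
$$fq^2=h_1^2+h_2^2+h_3^2,\qquad\|q\|^2=1.$$
Then $Q_d=\bigcup_NQ_{d,N}$. Each $Q_{d,N}$ is the projection of a real algebraic
set, so it is semialgebraic by the Tarski--Seidenberg theorem. The projection is
proper since $\sum_k\|h_k\|^2\leq\sup_{[0,1]^2}|f|$. Hence $Q_{d,N}$ is closed.
\end{proof}

\section{Surfaces of level $2$ in $\bP^3$}\label{sec4}

We now take $n=3$ and apply Proposition \ref{criterion} to a second family.

\begin{proof}[Proof of Theorem \ref{main2}]
A form without nontrivial real zeros has constant sign, so the surfaces in
question are the $S_F:=\{F=0\}\subset\bP^3$ with $F\in U$. As $-1$ is not a square
in $\R(S_F)$, it suffices to solve (\ref{norm}) for a dense set of $F$. If $d=2$,
we may assume that $F=F_0$ and take $u=(x_0+ix_1)/(x_2+ix_3)$. Let $d\geq 4$.

The $S_F$ are simply connected by the Lefschetz hyperplane theorem, and Example
\ref{quadric} applies to $S_{F_0}$ with $y_k=x_k^\delta$. With $W:=R_{d-4}$, the
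holomorphic $2$-forms are the $\omega_{F,g}:=2\pi i\Res(g\Omega/F)$. We use the
tube map $\tau:H_2(S_F,\R)\to H_3(\bP^3\setminus S_F,\R)$ and the residue formula
$$\int_\gamma\omega_{F,g}=\int_{\tau(\gamma)}g\,\Omega/F$$
(see \cite{Gri}). A cycle representing $\tau(\gamma)$ continues to do so when $F$
moves slightly, so the periods are analytic. Thus Hypotheses \ref{hypo} hold. The
map $\tau$ is onto because $H_3(\bP^3,\R)=0$. It anticommutes with $\sigma$,
which reverses the normal circles.

Set $s:=x_0x_1$ and $t:=x_2x_3$, and let $c$ be the sum of the cycles $c_m$ for
$m=s^kt^{d-2-k}$, $0\leq k\leq d-2$. The coefficient of $\zeta T$ in $c$ is
$d^{-4}\sum_{k=1}^{d-1}\xi^k$, where $\xi=\zeta_2\zeta_3/(\zeta_0\zeta_1)$. It is
real and unchanged by $\zeta\mapsto\bar\zeta$. So the image of $c$ in
$\bP^3\setminus S_{F_0}$ is a $\sigma$-invariant real cycle. Write its class as
$\tau(\gamma)$. It is also the tube over
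$\gamma_0:=(\gamma-\sigma_*\gamma)/2\in H_{F_0}$.

Give the monomial $\prod_kx_k^{a_k}$ the weight $(a_0-a_1,a_2-a_3)\in\Z^2$. The
$s^kt^{d-2-k}$ are exactly the monomials of degree $2d-4$ and weight $0$. Writing
$(gG)_0$ for the part of weight $0$ of $gG$, Lemma \ref{pham} gives
$$p(F_0+G,\gamma_0)(g)=\int_c\frac{g\,\Omega}{1+G}
=-\int_T(gG)_0\,\Omega+O(\|G\|^2).$$
Hence $p(F_0,\gamma_0)=0$. Let $g\in W$ be nonzero. Choose a nonzero weight
component of $g$, and write it as $e\,h(s,t)$ with $e$ a monomial. Let $e'$ be
obtained from $e$ by the exchanges $x_0\leftrightarrow x_1$ and
$x_2\leftrightarrow x_3$, and take $G:=st\,e'h(s,t)\in R_d$. Then
$(gG)_0=st\,ee'h(s,t)^2$ has positive integral on $T$. So no nonzero $g$ is
orthogonal to the image of $\partial p(F_0,\gamma_0)$. This map is therefore
surjective, and Proposition \ref{criterion} applies.
\end{proof}

\end{document}
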